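\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[most]{tcolorbox}
\usepackage[colorlinks,linkcolor=red!60!black,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{claim}[proposition]{Claim}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\Util}{\mathsf{Utility}}
\newcommand{\Rev}{\mathsf{Rev}}
\newcommand{\Welfare}{\mathsf{Welfare}}
\newcommand{\mech}{\textnormal{\texttt{MarkupMechanism}}}
\newcommand{\fpa}{\textnormal{\texttt{FixedPriceAuction}}}

\title{Truthful Mechanisms for Subadditive Combinatorial Auctions:\\ Binary Search Is Enough}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
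We give a short, self-contained proof that combinatorial auctions with $m$ items and \emph{subadditive} bidders admit a polynomial-time, universally truthful $O((\log\log m)^2)$-approximation mechanism that asks each bidder one value or demand query. This implies the main theorem of Assadi, Kesselheim, and Singla (SODA 2021) and improves their ratio of $O((\log\log m)^3)$. The mechanism is a variant of theirs. The analysis does not use the existence of good item prices, and consists of one induction and one exchange argument.
\end{abstract}

\tableofcontents
\clearpage

\section{Introduction}\label{sec:intro}

A seller owns a set $M$ of $m$ items and faces a set $N$ of $n$ bidders. Bidder $i$ privately knows a value $v_i(S)$ for every bundle $S\subseteq M$. The seller wants to hand out disjoint bundles $A_1,\ldots,A_n$ with large \emph{social welfare} $\sum_i v_i(A_i)$, using polynomial time and only value and demand queries (see \S\ref{sec:prelim}). Since the bidders may lie, the seller also charges payments. A deterministic mechanism is \emph{truthful} if answering honestly is a dominant strategy for every bidder. A randomized one is \emph{universally truthful} if it is truthful for every outcome of its coins.

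How much welfare does truthfulness cost? For subadditive bidders, Feige~\cite{Fei06} gave a $2$-approximation algorithm that ignores incentives. The first truthful mechanisms had ratios $O(\sqrt m)$~\cite{DNS05} and $O(\log m\log\log m)$~\cite{Dob07}. Sub-logarithmic ratios were first reached for the subclass of XOS valuations~\cite{Dob16,AS19}. Assadi, Kesselheim, and Singla~\cite{AKS21} then obtained $O((\log\log m)^3)$ for subadditive bidders and $O((\log\log m)^2)$ for XOS bidders, with at most $n$ queries. Their subadditive bound is still cited as the best known in recent work~\cite{MNP26}.

Their proof rests on a lemma of D\"utting, Kesselheim, and Lucier~\cite{DKL20}, which says that every subadditive valuation has ``good'' item prices, up to a factor $O(\log\log m)$. That lemma is the technical core of~\cite{DKL20}. It is proved by LP duality, followed by the analysis of a zero-sum game at doubly-exponentially spaced scales.

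\paragraph{Our Result.} We show that no such lemma is needed. Removing it shortens the rest of the proof, and saves the factor that the lemma loses.

\begin{tcolorbox}[colback=black!10,boxrule=0pt,arc=0pt]
\textbf{Main Result.} For subadditive bidders, a polynomial-time universally truthful mechanism can obtain an $\Omega(1/(\log\log m)^2)$ fraction of the optimal welfare in expectation, while asking each bidder a single value or demand query.
\end{tcolorbox}

The exact bound is in Theorem~\ref{thm:main}. XOS and submodular valuations are subadditive, so this one statement contains both guarantees of~\cite[Theorem~2]{AKS21}.

\paragraph{Our Techniques.} The design of the mechanism is due to~\cite{AKS21}. The bidders are split at random into $O(\log\log m)$ groups, and the groups take turns in a fixed-price auction, each on a fresh copy of the items. The price of an item follows a binary search, going up after a sale and down otherwise. Only one of the auctions, chosen at random, is carried out for real.

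The analysis in~\cite{AKS21} treats the prices of~\cite{DKL20}, rounded to a grid, as the target of this search. It sorts the items into four types, according to how the search ended relative to the target. Items of two types are removed from their owner's optimal bundle and charged to revenue. Removing items can cost a subadditive bidder a lot of value, and the pricing lemma is what controls this loss.

We fix no target and remove no items. Our observation is that \emph{a binary search ends between a ``yes'' and an adjacent ``no'', whatever answers it receives}. Away from the ends of the price range, every item $e$ therefore has a price $b_e$ such that $e$ was sold at $b_e$ in one round and left unsold at $2b_e$ in another. The sales show that the revenue of all rounds pays for $\sum_e b_e$. The non-sales show that a bidder who sat out could have assembled \emph{any} bundle from the leftovers of the rounds, at prices $2b_e$. By subadditivity, her value for the bundle is at most this cost plus the utilities she missed (Claim~\ref{clm:cover}). She was just as likely to join a given round as to sit out, so on average these missed utilities are really earned (Claim~\ref{clm:swap}).

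The bidders who sit out are the losers of an opening second-price auction for all of $M$. This auction also sets the price range. Our argument does not need it to contain the overall highest bidder, so the separate reduction of~\cite[\S5]{AKS21} disappears as well.

\paragraph{Further Related Work.} Besides the mechanism, we take two ideas from~\cite{AKS21}: comparing a run to the run with one bidder left out, and using subadditivity to combine rounds. Learning prices from fixed-price auctions goes back to~\cite{Dob16,AS19}. Sampling bidders to find the scale, and selling the grand bundle to handle a dominant bidder, go back to~\cite{DNS06,Dob07}. Splitting welfare into utility and revenue is standard, see~\cite{FGL15}. Bounding the optimum through an algorithm's own final prices is familiar from multiplicative price updates~\cite{BGN03,KV12}. What we add is the use of both final endpoints of the search in place of good prices.

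Rubinstein and Singla~\cite{RS26} recently achieved the better ratio $O(\log\log m)$ for XOS bidders, using regret minimization. Their analysis works with the additive clauses of XOS valuations, and their theorem does not cover subadditive bidders. The posted-price prophet inequality of~\cite{DKL20} is reported in~\cite{SS26} to have been improved to a factor $O(\log\log\log m)$. We use none of these results.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.} Logarithms have base $2$. Given a vector $\bp$ indexed by items, $\bp(S)$ stands for $\sum_{e\in S}p_e$. We fix an optimal allocation $(S_1^\star,\ldots,S_n^\star)$ and write $\OPT:=\sum_i v_i(S_i^\star)$.

\subsection{Valuations and Queries}

Each valuation $v_i\colon 2^M\to\mathbb{R}_{\ge0}$ is monotone, has $v_i(\emptyset)=0$, and is \emph{subadditive}, meaning that $v_i(S\cup T)\le v_i(S)+v_i(T)$ for all $S,T\subseteq M$.

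A \emph{value query} asks for $v_i(S)$. A \emph{demand query} gives item prices $\bp$ and asks for a bundle maximizing $v_i(S)-\bp(S)$; unavailable items are priced at infinity. Each bidder breaks ties by an arbitrary fixed rule.

\subsection{Two Basic Auctions}

The \emph{second-price auction} for $M$ collects a sealed bid $v_i(M)$ from each participant by a value query. A highest bidder, say the one of smallest index, receives $M$ and pays the largest other bid, or $0$ if there is none. This auction is truthful~\cite{Vic61}.

In $\fpa(N',M,\bp)$, the bidders of $N'$ are served in order of their indices. Each answers one demand query on the items that are still unsold, and buys the demanded bundle at prices $\bp$. Her \emph{utility} is her value minus her payment. It is nonnegative because she may buy nothing. The \emph{revenue} is the sum of the payments, so the welfare is the revenue plus the sum of the utilities.

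\section{The Markup Mechanism}\label{sec:mech}

Each item carries a \emph{base price}, which starts out tiny and afterwards records the last price at which the item was sold. In round $\ell$, all items are offered at $\gamma_\ell$ times their base prices, where
\[
\beta:=\lceil\log\log(2m)\rceil
\qquad\text{and}\qquad
\gamma_\ell:=2^{2^{\beta-\ell}}\quad\text{for }\ell=0,\ldots,\beta .
\]
This is binary search on a logarithmic scale. The analysis uses three properties of the markups:
\[
\gamma_0\ge 2m,\qquad \gamma_\ell^2=\gamma_{\ell-1},\qquad \gamma_\beta=2 .
\]

\begin{tcolorbox}
\underline{$\mech(N,M)$}
\begin{enumerate}[itemsep=2pt]
\item Draw $r^\star$ and $r_1,\ldots,r_n$ independently and uniformly from $\{0,\ldots,\beta\}$. Put $N_\ell:=\{i : r_i=\ell\}$.
\item \underline{Round $0$}: Run the second-price auction for $M$ among $N_0$. Let $\psi$ be the highest bid, or $0$ if $N_0=\emptyset$. Give every item $e$ the base price $b^{(0)}_e:=\psi/\gamma_0$.
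\item \underline{Rounds $\ell=1,\ldots,\beta$}, each starting with all of $M$ available:
\begin{enumerate}[topsep=0pt,itemsep=0pt]
\item Run $\fpa(N_\ell,M,\bp^{(\ell)})$ with $\bp^{(\ell)}:=\gamma_\ell\cdot\bb^{(\ell-1)}$.
\item Set $b_e^{(\ell)}:=p_e^{(\ell)}$ if $e$ was sold in this round, and $b_e^{(\ell)}:=b_e^{(\ell-1)}$ if not.
\end{enumerate}
\item Output the allocation and payments of round $r^\star$. All other rounds are void.
\end{enumerate}
\end{tcolorbox}

\begin{theorem}\label{thm:main}
$\mech$ is universally truthful, runs in polynomial time, and asks each bidder one value or demand query. For subadditive bidders, its output satisfies
\[
\E[\Welfare]~\ge~\frac{\OPT}{2(\beta+1)^2},\qquad\text{where }\beta=\lceil\log\log(2m)\rceil .
\]
\end{theorem}

\section{The Analysis}\label{sec:analysis}

Let $W_\ell$ be the welfare of round $\ell$, so that $W_0=\psi$. We show that all rounds together earn at least half of what the group $N_0$ contributes to the optimum.

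\begin{proposition}\label{prop:main}
$\displaystyle \E\Big[\sum_{i\in N_0}v_i(S_i^\star)\Big]~\le~2\sum_{\ell=0}^{\beta}\E[W_\ell]$.
\end{proposition}

We first derive the theorem from this bound.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix the coins. A bidder outside $N_{r^\star}$ receives nothing and pays nothing, whatever she says. A bidder in $N_{r^\star}$ either bids in a second-price auction, or picks a bundle from items and prices that she cannot affect. So the mechanism is universally truthful. Each bidder is queried once, in her own round. Every price is $\psi\cdot 2^{j}$ for an integer $j$ with $|j|=O(\log m)$, so the running time is polynomial.

Each bidder lies in $N_0$ with probability $1/(\beta+1)$, so the left side of Proposition~\ref{prop:main} equals $\OPT/(\beta+1)$. The round $r^\star$ is uniform and independent of $W_0,\ldots,W_\beta$, so the right side equals $2(\beta+1)\,\E[\Welfare]$.
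\end{proof}

It remains to prove the proposition. Let $L$ be the set of \emph{losers} of round $0$, that is, $N_0$ without the winner. For a round $\ell\ge1$, let $\Rev_\ell$ be its revenue, and let $\Util_{i,\ell}$ be the utility of bidder $i$ in it (zero if $i\notin N_\ell$). Let $U_\ell$ be the set of items it leaves unsold, and define the \emph{missed utility}
\[
u_{i,\ell}~:=~\max_{S\subseteq U_\ell}\big\{v_i(S)-\bp^{(\ell)}(S)\big\}.
\]

The first claim holds for every outcome of the coins.

\begin{claim}\label{clm:cover}
For every $i\in L$ and $S\subseteq M$, we have $v_i(S)\le 2\,\bb^{(\beta)}(S)+\sum_{\ell=1}^{\beta}u_{i,\ell}$.
\end{claim}

\begin{proof}
Since $\gamma_\beta=2$, it suffices to show by induction on $\ell=0,\ldots,\beta$ that
\[
v_i(S)~\le~\gamma_\ell\,\bb^{(\ell)}(S)+\sum_{t=1}^{\ell}u_{i,t}\qquad\text{for all }S\subseteq M .
\]
For $\ell=0$ this reads $v_i(S)\le\psi\,|S|$, which holds because $v_i(\emptyset)=0$ and $v_i(S)\le v_i(M)\le\psi$.

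Let $\ell\ge1$. If $e\in U_\ell$, then $\gamma_\ell b_e^{(\ell)}=p_e^{(\ell)}$. If $e\notin U_\ell$, then $\gamma_\ell b_e^{(\ell)}=\gamma_\ell^2\, b_e^{(\ell-1)}=\gamma_{\ell-1}b_e^{(\ell-1)}$. The definition of $u_{i,\ell}$ and the induction hypothesis therefore give, respectively,
\begin{align*}
v_i(S\cap U_\ell)~&\le~\gamma_\ell\,\bb^{(\ell)}(S\cap U_\ell)+u_{i,\ell},\\
v_i(S\setminus U_\ell)~&\le~\gamma_\ell\,\bb^{(\ell)}(S\setminus U_\ell)+\sum_{t=1}^{\ell-1}u_{i,t}.
\end{align*}
Adding the two lines and using subadditivity completes the induction.
\end{proof}

The second claim turns missed utility into actual utility.

\begin{claim}\label{clm:swap}
For every $i\in N$ and $\ell\in\{1,\ldots,\beta\}$, we have $\E[\one_{i\in L}\cdot u_{i,\ell}]\le\E[\Util_{i,\ell}]$.
\end{claim}

\begin{proof}
Fix $r_j$ for all $j\ne i$. The variable on the left vanishes unless $r_i=0$, and the one on the right vanishes unless $r_i=\ell$. These two values are equally likely. So it suffices to show that $\one_{i\in L}\cdot u_{i,\ell}$ in the run with $r_i=0$ is at most $\Util_{i,\ell}$ in the run with $r_i=\ell$.

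If $i$ wins round $0$ in the first run, this holds because utilities are nonnegative. If she loses, then removing her from $N_0$ does not change $\psi$. The two runs then agree in rounds $1,\ldots,\ell-1$, post the same prices $\bp^{(\ell)}$, and agree in round $\ell$ on all bidders before $i$. Hence the whole set $U_\ell$ of the first run is available to $i$ in the second run, at the same prices. Her utility there is at least the $u_{i,\ell}$ of the first run.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
The final base price of an item is either its initial one, $\psi/\gamma_0\le\psi/(2m)$, or a price at which it was sold in some round. Thus $2\,\bb^{(\beta)}(M)\le\psi+2\sum_{\ell=1}^\beta\Rev_\ell$.

The winner of round $0$, if there is one, values her optimal bundle at most $\psi$. To each loser $i$, apply Claim~\ref{clm:cover} with $S=S_i^\star$. These bundles are disjoint, so
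\[
\sum_{i\in N_0}v_i(S_i^\star)
~\le~\psi+2\,\bb^{(\beta)}(M)+\sum_{i\in L}\sum_{\ell=1}^{\beta}u_{i,\ell}
~\le~2\psi+\sum_{\ell=1}^{\beta}\Big(2\,\Rev_\ell+\sum_{i\in L}u_{i,\ell}\Big).
\]
Now take expectations. The first term is $2\,\E[W_0]$. By Claim~\ref{clm:swap}, the $\ell$-th summand has expectation at most $\E\big[2\,\Rev_\ell+\sum_{i\in N}\Util_{i,\ell}\big]\le2\,\E[W_\ell]$.
\end{proof}

\section{Concluding Remarks and Open Problems}\label{sec:conc}

Binary search on item prices gives a universally truthful $O((\log\log m)^2)$-approximation for subadditive bidders, and the record of the search is enough to prove it. Subadditivity is used only in the last line of the proof of Claim~\ref{clm:cover}.

The ratio has two factors of $\beta+1$. One arises because each bidder belongs to a single group, and the other because a single round is carried out. For XOS bidders one factor of $\log\log m$ can be avoided~\cite{RS26}, and we do not know whether the same holds for subadditive bidders. To our knowledge, the question in~\cite{AKS21} of whether a constant ratio is possible remains open for both classes.

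{\small
\begin{thebibliography}{MNP+26}

\bibitem[AKS21]{AKS21}
S.~Assadi, T.~Kesselheim, and S.~Singla.
Improved truthful mechanisms for subadditive combinatorial auctions: Breaking the logarithmic barrier.
In \emph{SODA}, 2021. arXiv:2010.01420.

\bibitem[arX26]{SS26}
An optimal single-sample prophet inequality for XOS valuations.
Preprint, arXiv:2612.38511, 2026.

\bibitem[AS19]{AS19}
S.~Assadi and S.~Singla.
Improved truthful mechanisms for combinatorial auctions with submodular bidders.
In \emph{FOCS}, 2019. arXiv:1911.02716.

\bibitem[BGN03]{BGN03}
Y.~Bartal, R.~Gonen, and N.~Nisan.
Incentive compatible multi unit combinatorial auctions.
In \emph{TARK}, 2003.

\bibitem[DKL20]{DKL20}
P.~D\"utting, T.~Kesselheim, and B.~Lucier.
An $O(\log\log m)$ prophet inequality for subadditive combinatorial auctions.
In \emph{FOCS}, 2020. arXiv:2004.09784.

\bibitem[DNS05]{DNS05}
S.~Dobzinski, N.~Nisan, and M.~Schapira.
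Approximation algorithms for combinatorial auctions with complement-free bidders.
In \emph{STOC}, 2005.

\bibitem[DNS06]{DNS06}
S.~Dobzinski, N.~Nisan, and M.~Schapira.
Truthful randomized mechanisms for combinatorial auctions.
In \emph{STOC}, 2006.

\bibitem[Dob07]{Dob07}
S.~Dobzinski.
Two randomized mechanisms for combinatorial auctions.
In \emph{APPROX}, 2007.

\bibitem[Dob16]{Dob16}
S.~Dobzinski.
Breaking the logarithmic barrier for truthful combinatorial auctions with submodular bidders.
In \emph{STOC}, 2016. arXiv:1602.05914.

\bibitem[Fei06]{Fei06}
U.~Feige.
On maximizing welfare when utility functions are subadditive.
In \emph{STOC}, 2006.

\bibitem[FGL15]{FGL15}
M.~Feldman, N.~Gravin, and B.~Lucier.
Combinatorial auctions via posted prices.
In \emph{SODA}, 2015. arXiv:1411.4916.

\bibitem[KV12]{KV12}
P.~Krysta and B.~V\"ocking.
Online mechanism design (randomized rounding on the fly).
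In \emph{ICALP}, 2012.

\bibitem[MNP+26]{MNP26}
C.~MacRury, R.~Neogi, K.~Pashkovich, S.~Singla, S.~M.~Sundaram, and C.~Swamy.
Efficient algorithms for online subadditive combinatorial allocations.
Preprint, arXiv:2610.09050, 2026.

\bibitem[RS26]{RS26}
A.~Rubinstein and S.~Singla.
Improved combinatorial auctions with and without samples.
Preprint, arXiv:2610.17517, 2026.

\bibitem[Vic61]{Vic61}
W.~Vickrey.
Counterspeculation, auctions, and competitive sealed tenders.
\emph{Journal of Finance}, 16(1):8--37, 1961.

\end{thebibliography}
}

\end{document}
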